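\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Aut}{Aut}

\title[Kronecker classes and cliques]{A short proof that the Neumann--Praeger conjecture is equivalent to the clique conjecture for derangement graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anzanello and Spiga have shown that the Neumann--Praeger conjecture on Kronecker classes is equivalent to a conjecture on cliques of derangement graphs. We give a short proof of their theorem, using the quasirandomness of simple groups and classical counting results of Frobenius and Landau.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Derangement graphs}
All groups in this paper are finite. Given an action of a group $G$, a \emph{derangement} is an element that fixes no point. The \emph{derangement graph} has vertex set $G$, with $x$ joined to $y$ when $xy^{-1}$ is a derangement. Jordan's theorem that a group is not covered by the conjugates of a proper subgroup says that this graph has an edge whenever the action is transitive of degree at least $2$. Meagher, Razafimahatratra and Spiga found a triangle in every degree at least $3$, and their Question~6.1 in~\cite{MRS} gives rise to the following.

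\begin{conjecture}\label{conj:clique}
For every $c$ there is a number $F(c)$ bounding the degree of each transitive permutation group whose derangement graph has no clique of size $c$.
\end{conjecture}

Cazzola, Gogniat and Spiga~\cite{CGS} settled the case $c=4$. Fusari, Previtali and Spiga~\cite{FPS} proved the conjecture for groups with a transitive minimal normal subgroup.

\subsection{Normal coverings and Kronecker classes}
For $H\le G$, write
\[
S_G(H)=\bigcup_{g\in G}H^g
\]
for the set of elements fixing some right coset of $H$. Two finite extensions of a number field $k$ are \emph{Kronecker equivalent} if, with finitely many exceptions, the same primes of $k$ have a divisor of residue degree one in each. Suppose that they are the fixed fields of $U$ and $U'$ in a Galois extension of $k$ with group $G$. Then Kronecker equivalence amounts to $S_G(U)=S_G(U')$; see~\cite{Jehne}. The next statement therefore predicts that the degree of one field in a Kronecker class bounds the degrees of all the others.

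\begin{conjecture}[Neumann--Praeger, see~\cite{Praeger}]\label{conj:NP}
For every $n$ there is a number $f(n)$ such that $|G:U|\le f(n)$ whenever $U,U'\le G$ satisfy $|G:U'|=n$ and $S_G(U)=S_G(U')$.
\end{conjecture}

We refer to~\cite{FHS,Praeger} for partial results and to~\cite[Section~3.6]{Harper} for a recent account.

\subsection{Our main results}
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Anzanello--Spiga~\cite{AS}]\label{thm:main}
Conjectures~$\ref{conj:clique}$ and~$\ref{conj:NP}$ are equivalent.
\end{theorem}

We deduce it, by induction on $c$, from an unconditional result.

\begin{theorem}\label{thm:orbits}
For all $c,m\in\mathbb N$ there is $h(c,m)\in\mathbb N$ with the following property. Let $G$ be a transitive permutation group whose derangement graph has no clique of size $c$. If some minimal normal subgroup of $G$ has at most $m$ orbits, then $G$ has degree at most $h(c,m)$.
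\end{theorem}

The case $m=1$ is~\cite[Theorem~1.1]{FPS}. Iterating the theorem, by passing to the action on the orbits of a minimal normal subgroup, gives the bound in terms of normal imprimitivity series in~\cite[Theorem~1.4]{AS}. We use neither of these results.

Several ideas come from~\cite{AS}: applying Conjecture~\ref{conj:NP} to a kernel without derangements, the case division in Section~\ref{sec:orbits}, the role of Lemma~\ref{lem:simple}, and counting inside an abelian subgroup to handle graph automorphisms. The use of prime divisors, through the work of Liebeck, Praeger and Saxl~\cite{LPS}, follows~\cite{AS,FPS}.

The main saving comes from an observation of Gowers~\cite{Gowers}: every dense Cayley graph of a large simple group contains a large clique. A theorem of Frobenius provides the required density when a subgroup misses a prime with small Sylow subgroups, and an argument of Landau provides it for diagonal subgroups. We therefore never have to produce large prime divisors of groups of Lie type. This removes the theorems of Siegel and Stewart used in~\cite{AS}, as well as the result on elements of prime order that rests on Lehmer numbers. Saxl's covering theorem and the inspection of maximal subgroups in small rank are not needed either. The proof still depends on the classification of finite simple groups, but only through Theorem~\ref{thm:LPS}, a corollary of the result from~\cite{LPS} used in~\cite{AS}.

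\section{Auxiliary results}\label{sec:aux}

Let $\pi(X)$ be the set of prime divisors of $|X|$.

\begin{theorem}[{\cite[Corollary~5 and Table~10.7]{LPS}}]\label{thm:LPS}
Let $M$ be a maximal subgroup of a non-abelian simple group $T$, with $\pi(M)=\pi(T)$. Apart from finitely many exceptions, the pair $(T,M)$ is isomorphic to one of the following.
\begin{enumerate}
\item[(a)] $T=\mathrm{Alt}(n)$ and $M$ is the stabilizer of a $k$-subset, where $1\le k\le n/2$ and the interval $(n-k,n]$ contains no prime.
\item[(b)] $T=\Omega_{4e+1}(q)$ with $e\ge1$, and $M$ is the stabilizer of a non-degenerate hyperplane of minus type.
\item[(c)] $T=\mathrm P\Omega^+_{4e}(q)$ with $e\ge2$, and $M$ is the stabilizer of a hyperplane $v^\perp$, with $v$ non-singular.
\end{enumerate}
\end{theorem}

The list for maximal subgroups is also displayed in~\cite[Theorem~2.2]{BC}. We have merged some of its rows by standard isomorphisms. In~(b), $q$ may be even, and the pair is then $(\mathrm{Sp}_{4e}(q),\mathrm O^-_{4e}(q))$. The pair $(\mathrm{PSp}_4(q),\mathrm{PSp}_2(q^2).2)$ is~(b) with $e=1$, after a graph automorphism if $q$ is even. The irreducible copies of $\Omega_7(q)$ in $\mathrm P\Omega_8^+(q)$ fall under~(c) after a triality.

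We also need four classical theorems.
\begin{itemize}
\item (Frobenius~\cite[Section~9.1]{Hall}) If $k$ divides $|X|$, then $k$ divides the number of solutions of $x^k=1$ in the group $X$.
\item (Jordan~\cite[Theorem~14.12]{Isaacs}) A finite subgroup of $\mathrm{GL}_d(\mathbb C)$ has an abelian normal subgroup of index bounded in terms of $d$.
\item (Scott~\cite[p.~328]{Scott}) Let $T$ be non-abelian simple. If a proper subgroup $U$ of $T^s$ projects onto every factor, then there are $i<j$ and $\varphi\in\Aut(T)$ such that $u_j=u_i^\varphi$ for all $u\in U$.
\item (Wielandt~\cite{Wielandt}) If $A$ is a nilpotent Hall subgroup of $X$, then every subgroup of $X$ of order $|A|$ is conjugate to $A$.
\end{itemize}

Given subsets $C$ and $S$ of a group, we say that $C$ \emph{avoids} $S$ if $xy^{-1}\notin S$ for all distinct $x,y\in C$. Thus the cliques for the action of $G$ on the cosets of $H$ are the sets avoiding $S_G(H)$.

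\begin{lemma}\label{lem:greedy}
Let $X$ be a group and let $S\subseteq X$ satisfy $1\in S=S^{-1}$. If $|S|\le |X|/c$, then some $c$-subset of $X$ avoids $S$.
\end{lemma}

\begin{proof}
If $C$ is a maximal set avoiding $S$, then $X=SC$, so $|C|\ge c$.
\end{proof}

In a large simple group a much weaker hypothesis suffices. The next lemma is essentially in~\cite{Gowers}; we include a proof.

\begin{lemma}\label{lem:gowers}
For $c\in\mathbb N$ and $0<\delta\le1$ there is a number $\beta(c,\delta)$ with the following property. If $T$ is a non-abelian simple group with $|T|>\beta(c,\delta)$, and $S=S^{-1}\subseteq T$ satisfies $|S|\le(1-\delta)|T|$, then some $c$-subset of $T$ avoids $S$.
\end{lemma}

\begin{proof}
Put $t=|T|$ and $D=T\setminus S$, and let $d$ be the least degree of a non-trivial complex representation of $T$. By Jordan's theorem on linear groups, $d\to\infty$ as $t\to\infty$. We may therefore assume that $\varepsilon=d^{-1/2}+t^{-1}$ satisfies $c\varepsilon<\delta^c$.

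Let $B$ be the matrix indexed by $T$ whose $(x,y)$ entry is $1$ if $xy^{-1}\in D$ and $0$ otherwise. It is symmetric, has row sums $|D|$, and commutes with right translations. Each eigenspace of $B$ on the vectors with sum zero is a $T$-module without non-zero fixed vectors, so it has dimension at least $d$. Its eigenvalue $\lambda$ thus satisfies $d\lambda^2\le\operatorname{tr}(B^2)\le t^2$.

Let $Y\subseteq T$ be non-empty. Splitting its characteristic vector into a constant vector and a vector with sum zero gives
\[
|\{(x,y)\in Y^2\mid xy^{-1}\in D\}|\ge\delta|Y|^2-td^{-1/2}|Y|.
\]
Hence, for some $y\in Y$, the set $Y'=\{x\in Y\setminus\{y\}\mid xy^{-1}\in D\}$ has at least $\delta|Y|-\varepsilon t$ elements. Start with $Y=T$, and repeatedly select such a $y$ and replace $Y$ by $Y'$. After $i\le c$ steps we have $|Y|\ge(\delta^i-i\varepsilon)t>0$. The first $c$ elements selected form a set avoiding $S$.
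\end{proof}

The last lemma is a form of Landau's argument on the class equation~\cite{Landau}.

\begin{lemma}\label{lem:landau}
For every $k\in\mathbb N$ there is $\delta_k>0$ such that, if a proper subset $S$ of a group $X$ is a union of at most $k$ conjugacy classes, then $|S|\le(1-\delta_k)|X|$.
\end{lemma}

\begin{proof}
We have $|S|/|X|=1/n_1+\dots+1/n_j<1$, where $j\le k$ and the $n_i$ are orders of centralizers. If the lemma failed, there would be an infinite strictly increasing sequence of such sums. Pass to a subsequence along which $j$ is constant and each $n_i$ is non-decreasing. The sums are then non-increasing, a contradiction.
\end{proof}

\section{Proof of the equivalence: Theorem~\ref{thm:main}}\label{sec:equiv}

Here we take Theorem~\ref{thm:orbits} for granted. For a group $G$ and $H\le G$, let $\omega(H)$ be the largest size of a subset of $G$ avoiding $S_G(H)$. Distinct elements of such a subset induce distinct permutations of the cosets of $H$. So $\omega(H)$ is also the clique number of the derangement graph of the induced permutation group. Clearly $H\le L$ implies $\omega(L)\le\omega(H)$.

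Suppose first that Conjecture~\ref{conj:clique} holds; this direction was observed in~\cite{FPS}. Let $G,U,U',n$ be as in Conjecture~\ref{conj:NP}. A set avoiding $S_G(U')$ meets each right coset of $U'$ at most once. Hence $\omega(U)=\omega(U')\le n$, and $|G:U|\le F(n+1)$.

Suppose now that Conjecture~\ref{conj:NP} holds, where we may take $f$ non-decreasing. Define $F(1)=F(2)=1$ and
\[
F(c+1)=\max\bigl\{F(c),\ f\bigl(h(c+1,F(c))!\bigr)\bigr\}\qquad(c\ge2).
\]
We prove by induction on $c$ that $\omega(H)<c$ implies $|G:H|\le F(c)$. For $c\le2$ this is Jordan's theorem on derangements. Assume it for some $c\ge2$. To prove it for $c+1$, we need only consider $H$ with $\omega(H)=c$.

Choose $L$ maximal among the subgroups with $H\le L\le G$ and $\omega(L)=c$. Then $L\ne G$, as $\omega(G)=1$. Let $K$ be the core of $L$ in $G$, and let $N/K$ be a minimal normal subgroup of $G/K$. Since $LN>L$, we have $\omega(LN)<c$. So $N/K$ has $|G:LN|\le F(c)$ orbits on the cosets of $L$. Theorem~\ref{thm:orbits}, applied to $G/K$ acting on these cosets, gives
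\begin{equation}\label{eq:core}
|G:K|\le|G:L|!\le h(c+1,F(c))!.
\end{equation}

We claim that $K\subseteq S_G(H)$. Take a $c$-subset $C$ avoiding $S_G(L)$; after a right translation, $1\in C$. Suppose that $g\in K\setminus S_G(H)$. For $y\in C\setminus\{1\}$, the element $gy^{-1}$ acts on the cosets of $L$ as $y^{-1}$ does, so it lies outside $S_G(L)\supseteq S_G(H)$. Thus $gy^{-1}\notin S_G(H)$ for every $y\in C$. Therefore $C\cup\{g\}$ has size $c+1$ and avoids $S_G(H)$, contrary to $\omega(H)=c$.

The claim gives $S_G(H\cap K)=K=S_G(K)$. By Conjecture~\ref{conj:NP} and~\eqref{eq:core},
\[
|G:H|\le|G:H\cap K|\le f(|G:K|)\le F(c+1).
\]
This completes the induction.\qed

\section{Proof of Theorem~\ref{thm:orbits}}\label{sec:orbits}

We use the following version of~\cite[Lemma~4.1]{AS}, which receives a new proof in Section~\ref{sec:simple}.

\begin{lemma}\label{lem:simple}
For every $c$ there is a number $\theta(c)$ such that, if $T$ is a non-abelian simple group with $|T|>\theta(c)$ and $M<T$, then some $c$-subset of $T$ avoids $\bigcup_{\varphi\in\Aut(T)}M^\varphi$.
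\end{lemma}

Let $G$ be as in Theorem~\ref{thm:orbits}, of degree $n$, and let $N$ be a minimal normal subgroup with at most $m$ orbits. Let $H$ be a point stabilizer and put $U=H\cap N$. Then $U<N$, because the action is faithful, and $n\le m|N:U|$.

Choose $m$ points, possibly with repetitions, that represent all the $N$-orbits. Their stabilizers $U_1,\dots,U_m$ in $N$ are $G$-conjugate to $U$, and the elements of $N$ having a fixed point form the set
\[
S=S_N(U_1)\cup\dots\cup S_N(U_m).
\]
No $c$-subset of $N$ avoids $S$, so Lemma~\ref{lem:greedy} yields
\begin{equation}\label{eq:density}
\frac{|S_N(U)|}{|N|}>\frac1{cm}.
\end{equation}

If $N$ is abelian, then $S_N(U)=U$, and hence $n<cm^2$. Otherwise $N=T^s$ with $T$ non-abelian simple, and it suffices to bound $|T|$ and $s$ in terms of $c$ and $m$. We begin with $|T|$.

\smallskip
\noindent\textsc{Case 1:} the projection $M$ of $U$ to some factor is proper.
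\smallskip

Every point stabilizer in $N$ is the image of $U$ under an element of $\Aut(N)=\Aut(T)\wr\mathrm{Sym}(s)$. So every element of $S$ has a coordinate in $\bigcup_{\varphi\in\Aut(T)}M^\varphi$. If $C\subseteq T$ avoids this union, then $\{(x,\dots,x)\mid x\in C\}$ avoids $S$. By Lemma~\ref{lem:simple}, $|T|\le\theta(c)$.

\smallskip
\noindent\textsc{Case 2:} $U$ projects onto every factor.
\smallskip

The same then holds for each $U_t$. By Scott's lemma, there are $i_t<j_t$ and $\varphi_t\in\Aut(T)$ such that
\begin{equation}\label{eq:diag}
x_{j_t}\text{ is $T$-conjugate to }x_{i_t}^{\varphi_t}\quad\text{for all }x\in S_N(U_t).
\end{equation}
Suppose that $|T|>\beta(c,\delta_{mc^2})$. We construct $g_1,\dots,g_c\in N$ one coordinate at a time, so that the $j$th coordinates $g_{1,j},\dots,g_{c,j}$ are distinct for each $j$. Once the coordinates before the $j$th have been chosen, let $E_j$ be the union of the $T$-classes of the elements
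\[
(g_{a,i_t}g_{b,i_t}^{-1})^{\varphi_t},\qquad\text{where }a\ne b\text{ and }j_t=j.
\]
This set, which may be empty, is inverse-closed, does not contain $1$, and consists of at most $mc^2$ classes. By Lemmas~\ref{lem:landau} and~\ref{lem:gowers}, we can choose a $c$-subset $\{g_{1,j},\dots,g_{c,j}\}$ of $T$ avoiding $E_j$.

For $a\ne b$, the element $g_ag_b^{-1}$ now fails the condition in~\eqref{eq:diag} for every $t$. So $\{g_1,\dots,g_c\}$ avoids $S$, a contradiction. Hence $|T|\le\beta(c,\delta_{mc^2})$.

\smallskip
\noindent\textsc{Bounding $s$.}
\smallskip

In either case there is a set $I$ of one or two coordinates such that the projection of $U$ to $T^I$ is proper. The group $G$ permutes the coordinates transitively by conjugation, and $N$ fixes each of them. As $|G:HN|\le m$, every $H$-orbit on the coordinates has length at least $s/m$.

Take a maximal family $I_1,\dots,I_r$ of pairwise disjoint sets of the form $I^y$ with $y\in H$, and let $J$ be its union. For each $i\in I$, the proportion of $y\in H$ with $i^y\in J$ is at most $|J|m/s\le2rm/s$. By maximality every $I^y$ meets $J$, so $1\le4rm/s$.

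Since $H$ normalizes $U$, the projection of $U$ to each $T^{I_j}$ is proper. By Jordan's theorem on derangements, the conjugates of this projection miss at least one of the at most $|T|^2$ elements of $T^{I_j}$. The $I_j$ are disjoint, so~\eqref{eq:density} gives
\[
\frac1{cm}<\frac{|S_N(U)|}{|N|}\le\Bigl(1-\frac1{|T|^2}\Bigr)^r\le\exp\Bigl(-\frac{s}{4m|T|^2}\Bigr).
\]
Thus $s<4m|T|^2\log(cm)$, and the theorem follows.\qed

\section{Proof of Lemma~\ref{lem:simple}}\label{sec:simple}

We may take $M$ maximal. Put $S=\bigcup_{\varphi\in\Aut(T)}M^\varphi$. Throughout, $|T|$ is sufficiently large in terms of $c$.

\smallskip
\noindent\textsc{Assume $\pi(M)\ne\pi(T)$.}
\smallskip

Let $p\in\pi(T)\setminus\pi(M)$ and let $P$ be a Sylow $p$-subgroup of $T$. Then $P$ avoids $S$, so we may suppose that $|P|<c$. The set $S$ is contained in
\[
R=\{x\in T\mid x^{|T:P|}=1\}.
\]
Now $R\ne T$, and $|T:P|$ divides $|R|$ by Frobenius's theorem. Therefore
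\[
|S|\le|T|-|T:P|\le(1-1/c)|T|,
\]
and Lemma~\ref{lem:gowers} provides a $c$-subset avoiding $S$.

It remains to treat the pairs in Theorem~\ref{thm:LPS}.

\smallskip
\noindent\textsc{Assume $(T,M)$ is as in} (a).
\smallskip

As $n$ is large, $\Aut(T)=\mathrm{Sym}(n)$, so every element of $S$ stabilizes a $k$-subset. Moreover $k<n/(2c)$, by the prime number theorem. Let $x$ be an $n$-cycle. For $0<|j|<c$, all cycles of $x^{2j}$ have length $n/\gcd(n,2j)>k$, and so $x^{2j}\notin S$. Thus $\{1,x^2,\dots,x^{2c-2}\}$ is a $c$-subset of $T$ avoiding $S$.

\smallskip
\noindent\textsc{Assume $(T,M)$ is as in} (b) \textsc{or} (c).
\smallskip

Let $V$ be the natural orthogonal module. Let $S_0\supseteq M$ be the set of elements of $T$ stabilizing some hyperplane of the kind described in (b) or (c), respectively. Write
\[
V=V_1\perp V_2\perp V_0,
\]
where $V_1$ and $V_2$ are non-degenerate of dimension $2e$ and minus type, and $\dim V_0\le1$. The subspace $W=V_1\perp V_2$ is a hyperplane of plus type in~(b), and equals $V$ in~(c).

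Identify each of $V_1,V_2$ with $\mathbb F_{q^{2e}}$, carrying the quadratic form $v\mapsto\mathrm{Tr}_{\mathbb F_{q^e}/\mathbb F_q}(v^{q^e+1})$. The $(q^e+1)$th roots of unity act by multiplication as isometries. Their squares form a cyclic group $Z$ of order
\[
z=(q^e+1)/\gcd(2,q-1).
\]
Squares of isometries lie in $\Omega(V)$, so we obtain $Z\times Z\le\Omega(V)$, acting trivially on $V_0$. Let $A$ be its image in $T$.

We have $Z\cap\mathbb F_q\subseteq\{\pm1\}$. So if $a,b\in Z\setminus\{\pm1\}$, then $(a,b)$ has no eigenvalue in $\mathbb F_q$ on $W$, and hence stabilizes no hyperplane of $W$. Any hyperplane of $V$ that it stabilizes must then equal $W$, and so its image is not in $S_0$. At most $4z$ of the $z^2$ pairs have an entry $\pm1$, whence
\begin{equation}\label{eq:torus}
|A\cap S_0|\le4|A|/z.
\end{equation}

The set $S_0$ is invariant under the group $\Lambda\le\Aut(T)$ induced by the semisimilarities of $V$. We claim that $\Lambda$ has a right transversal $\Phi$ in $\Aut(T)$ that normalizes $A$ and has size at most $3$. Indeed, by~\cite[Chapter~2]{KL}, $\Lambda=\Aut(T)$ except in two cases:
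\begin{itemize}
\item $T=\Omega_5(q)\cong\mathrm{Sp}_4(q)$ with $q$ even, where $\Lambda$ has index $2$ and $|T|=z^2\cdot q^4(q-1)^2(q^2+1)$;
\item $T=\mathrm P\Omega_8^+(q)$, where $\Lambda$ has index $3$ and $|T|=z^2\cdot q^{12}(q^2-1)^3(q^6-1)$.
\end{itemize}
In both, $z$ is odd and $q^e\equiv-1\pmod z$, so $A$ is an abelian Hall subgroup of order $z^2$. By Wielandt's theorem, every coset of $\mathrm{Inn}(T)$ in $\Aut(T)$ contains an element normalizing $A$. As $\mathrm{Inn}(T)\le\Lambda$, the claim follows.

Now $S\subseteq\bigcup_{\varphi\in\Phi}S_0^\varphi$, so~\eqref{eq:torus} gives $|A\cap S|\le12|A|/z$. Since $|T|$ is large, so is $q^e$, and we may assume $z\ge12c$. By Lemma~\ref{lem:greedy}, some $c$-subset of $A$ avoids $S$.\qed

\end{document}
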